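# A subtraction-free expression for the correlation functions of the Korteweg–de Vries hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The right-hand sides $G_k$ of the KdV hierarchy are the simplest of its correlation functions, and they have an explicit expression with positive terms only. We derive a subtraction-free expression for all $n$-point functions of the scalar hierarchy. We also show that the explicit coefficients of the $G_k$ determine every coefficient of every $n$-point function up to a factor which tends to $1$ at high order. For a single family of monomials this is Aggarwal's large genus theorem for $\psi$-class intersection numbers, in its optimal range.

## 1. Introduction

The *Korteweg–de Vries* (KdV) equation $u_t=u_{xxx}+6uu_x$ belongs to a sequence of commuting flows

$$\partial_k u=\partial G_k[u]\qquad(k=1,2,\dots),\tag{1}$$

where $\partial=\partial_1=\partial/\partial x$. Writing $u_m=\partial^mu$ and $u_0=u$, we have

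$$G_0=\tfrac12,\quad G_1=u,\quad G_2=u_2+3u^2,\quad G_3=u_4+10uu_2+5u_1^2+10u^3,\ \dots$$

Avramidi and Schimming [1] obtained the fully explicit expression

$$G_k=\frac12\binom{2k}{k}\sum_{d=1}^k\ \sum_{m_1+\dots+m_d=2k-2d}c(\mathbf m)\,u_{m_d}\cdots u_{m_1},\tag{2}$$

in which $c(\mathbf m)$ is a sum of products of binomial coefficients and their inverses. No cancellation occurs in it. Other expressions for the $G_k$ are given in [3, 4, 5].

The $G_k$ are part of a larger family. For $P=(p_1,\dots,p_n)$ with $n\ge2$ and $p_i\ge 1$, the *$n$-point correlation function* $\Omega_P$ is the differential polynomial without constant term such that

$$\partial^2\Omega_P=\partial_{p_1}\cdots\partial_{p_n}u.\tag{3}$$

On a solution with tau-function $\tau$ it equals $2\,\partial_{p_1}\cdots\partial_{p_n}\log\tau$. We call $N=p_1+\dots+p_n-n+1$ the *level* of $P$. The expression (2) covers the case in which at most one index exceeds $1$, since $\Omega_{1,\dots,1,N}=\partial^{n-2}G_N$.

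Generating series for general $P$ were found by Dubrovin and Zhang [6] for $n=2$, and by Bertola, Dubrovin and Yang [7] for all $n$; see also [8]. They show that the coefficients are integers, but they involve large cancellations. Already

$$\Omega_{2,q}=3G_{q+1}-2\partial^2G_q-6uG_q,$$

so inserting (2) reveals neither the sign nor the size of a coefficient.

The aim of this paper is to remove these cancellations.

* Theorem 1 expresses every $\Omega_P$ without subtraction.
* Theorem 2 shows that each coefficient of $\Omega_{p,q}$ is at least $3/5$ of the corresponding coefficient of $G_{p+q-1}$. This constant is sharp.
* Theorem 3 shows that the coefficients of $\Omega_P$ are asymptotic to the explicit coefficients of $\partial^{n-2}G_N$. For monomials free of $u_0$ this holds uniformly for $n=o(\sqrt N)$, and that range is optimal.

As far as we know, even the positivity of the coefficients of $\Omega_{p,q}$ is new, and estimates of this kind were available only for particular solutions. For the Witten–Kontsevich solution, Delecroix, Goujard, Zograf and Zorich [9, 10] bounded the two-point correlators and conjectured the $n$-point asymptotics. Aggarwal [11] proved the conjecture for $n=o(\sqrt g)$, and Guo and Yang [12] gave another proof in a smaller range. Asymptotics uniform in $n$ are known for the Brézin–Gross–Witten solution [13] and, in a different normalization, for the Witten–Kontsevich solution [14]. For those two solutions, [13, 14] go further than we do. Our estimates hold for each monomial separately and use no Virasoro constraints.

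Unlike [1], we treat only scalar $u$, because the reduction in Section 2 needs commutativity.

## 2. The method of reduction to $u=0$

Give $u_m$ the *weight* $m+2$, and let $F[M]$ be the coefficient of a monomial $M$ in $F$. We write $F\preceq H$ if $F[M]\le H[M]$ for all $M$. This order is preserved by derivations with non-negative coefficients, in particular by all $\partial_k$. We put

$$\tilde F=F\big|_{u_0=0},\qquad D=\frac{\partial}{\partial u_0},\qquad \delta=\sum_{m\ge1}u_{m+1}\frac{\partial}{\partial u_m}.$$

Thus $\partial=\delta+u_1D$ and $[D,\partial]=0$.

The *Riccati polynomials*, numbered by their weight, are defined by

$$W_2=u,\qquad W_w=\partial W_{w-1}+\sum_{a+b=w}W_aW_b\quad(w\ge3).\tag{4}$$

In the notation of [1], $W_w=Z_{w-1}$. We use two known relations ([2] and [1, Section 4]):

$$G_k=2\sum_{i=1}^kW_{2i}G_{k-i},\qquad DG_k=2(2k-1)G_{k-1}.\tag{5}$$

By (4), every monomial of weight $w$ has a positive coefficient in $W_w$. By (5), $G_k\succeq W_{2k}$.

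We have $DW_3=0$ and $DW_4=2W_2$. In general $DW_w=2(w-3)W_{w-2}$ for $w\ge 4$, because for $w\ge5$ induction in (4) gives

$$DW_w=2(w-4)\Big(\partial W_{w-3}+\sum_{a+b=w-2}W_aW_b\Big)+2W_{w-2}.$$

Hence the polynomials $z_w=\tilde W_w$ obey a closed recursion. We have $z_w=0$ for $w\le2$ and $z_3=u_1$, and for $w\ge4$

$$z_w=\ell_w+\pi_w,\qquad \ell_w:=\delta z_{w-1}+2(w-4)u_1z_{w-3},\qquad \pi_w:=\sum_{a+b=w}z_az_b.\tag{6}$$

In sums over products of $z$'s, all indices are at least $3$. The next values are $z_4=u_2$, $z_5=u_3$ and $z_6=u_4+5u_1^2$. On powers of $u_1$, (6) is the classical recursion for the logarithmic derivative of the Airy function.

The method rests on the fact that the linear part $\ell_w$ dominates the quadratic part $\pi_w$ in every coefficient, even when the latter is given large weights. Set

$$\varphi(a,b)=\tfrac52\big(\min(a,b)-1\big),\qquad S_w=\sum_{a+b=w}\varphi(a,b)z_az_b,\qquad R_w=z_w-S_w .$$

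For $a\ge4$ put $\chi(a,3)=10$, and $\chi(a,b)=\frac54(\varphi(a,b)-1)$ if $b\ge4$. For $a,b\ge3$ put

$$\begin{aligned}\alpha(a,b)&=2\varphi(a,b)-\chi(a+1,b),\\ \beta(a,b)&=2(a+b-1)\varphi(a,b)-(a-1)\chi(a+3,b)-(b-1)\chi(b+3,a).\end{aligned}$$

**Lemma 1.** *We have $R_w=u_{w-2}$ for $3\le w\le 6$, and for $w\ge7$*

$$\begin{aligned}R_w={}&\delta R_{w-1}+2(w-4)u_1R_{w-3}+\sum_{a+b=w-1}\alpha(a,b)\,z_b\,\delta z_a\\&+u_1\sum_{a+b=w-3}\beta(a,b)\,z_az_b+\frac15\sum_{a+b=w,\ a\ge4}\chi(a,b)\,T_az_b,\end{aligned}\tag{7}$$

*where $T_a=R_a+\sum_{c+d=a}(\varphi(c,d)-5)z_cz_d$. All numerical coefficients here are non-negative. Consequently,*

$$5\pi_w\preceq S_w\preceq z_w,\qquad\text{and}\qquad z_w\preceq\tfrac54\ell_w\quad(w\ge4).\tag{8}$$

**Proof.** The initial values are immediate. Since $T_a=z_a-5\pi_a$, we have $\frac45z_a=\ell_a-\frac15T_a$ for $a\ge4$. For $w\ge7$ the definition of $\chi$ gives

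$$S_w-\pi_w=\frac45\sum_{a+b=w,\ a\ge4}\chi(a,b)z_az_b=\sum_{a+b=w,\ a\ge4}\chi(a,b)\Big(\ell_a-\frac15T_a\Big)z_b .$$

Insert this in $R_w=\ell_w-(S_w-\pi_w)$, together with

$$\ell_w=\delta(R_{w-1}+S_{w-1})+2(w-4)u_1(R_{w-3}+S_{w-3}),$$

and expand $\ell_a$ by (6). The terms $z_b\,\delta z_a$ combine to $\alpha$. The terms $u_1z_az_b$, symmetrized in $a$ and $b$, combine to $\beta$. This is (7).

We now check the signs. Always $\varphi\ge5$. We have $\alpha(a,3)=0$, and for $b\ge4$

$$\chi(a+1,b)\le\tfrac54\big(\varphi(a,b)+\tfrac32\big)\le2\varphi(a,b).$$

Since $\beta$ is symmetric, we may assume $a\ge b$. There are three cases.

1. $\beta(3,3)=10$.
2. For $a\ge4$, $\beta(a,3)=30-2\chi(6,a)\ge30-\frac{115}4>0$.
3. For $a\ge b\ge4$, put $\varphi=\varphi(a,b)\ge\frac{15}2$. Then $\chi(a+3,b)\le\frac54\varphi$ and $\chi(b+3,a)\le\frac54(\varphi+\frac{13}2)\le\frac73\varphi$. Since $a\ge b$ and $\frac54+\frac73<4$, we get $\beta>0$.

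By induction $R_w\succeq0$, and (8) follows. ∎

A second estimate gains a power of $w$.

**Lemma 2.** *We have $U_w:=\sum_{a+b=w}ab\,z_az_b\preceq48z_w$.*

**Proof.** This is clear for $w\le6$, so let $w\ge7$. By (6), $z_w\succeq2(w-3)u_1z_{w-3}$. Hence the two terms of $U_w$ with an index $3$ contribute at most $3z_w$.

In the other terms, replace $z_a$ by $\frac54\ell_a$. They are then bounded by

$$\frac54\sum_{\substack{a+b=w-1\\ b\ge4}}(a+1)b\,z_b\,\delta z_a+\frac52u_1\sum_{\substack{a+b=w-3\\ b\ge4}}(a+3)(a-1)b\,z_az_b.\tag{9}$$

Since $a+1\le\frac43a$, the first part is at most $\frac56\delta U_{w-1}$.

In the second part put $s=w-3$. For $a,b\ge4$ the symmetrized coefficient is

$$\tfrac54ab\Big(s+4-\frac3a-\frac3b\Big)\le\tfrac54ab\Big(s+4-\frac{12}s\Big)\le\tfrac{15}8(s-1)ab,$$

where the last step is equivalent to $(s-3)(s-8)\ge0$. For $a=3$ the coefficient is $30b\le\frac{15}8(s-1)\cdot6b$, and $6b$ is the total weight of $z_3z_b$ in $U_s$.

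So (9) is at most $\frac{15}{16}\big(\delta U_{w-1}+2(w-4)u_1U_{w-3}\big)$. By induction this is at most $45\ell_w\preceq45z_w$. ∎

## 3. Derivation of the correlation functions

For $a+b=2(p+q-1)$ we put

$$\nu_{p,q}(a,b)=\min(a-1,\ b-1,\ 2p-2,\ 2q-2).$$

**Theorem 1.** *Let $k=p+q-1$. The two-point functions are given by*

$$\Omega_{p,q}=\frac{pq}{4k}\binom{2p}p\binom{2q}qu^k+\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}\binom{p-\frac12}{i}\binom{q-\frac12}{j}(4u)^{i+j}\,\tilde\Omega_{p-i,q-j},\tag{10}$$

$$\tilde\Omega_{p,q}=4\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}\tilde G_i\,\tilde G_j\,\tilde Q_{p-i,q-j},\tag{11}$$

$$\tilde Q_{p,q}=\frac35z_{2k}+\frac25R_{2k}+\sum_{a+b=2k}\Big(\min(a,b)-1+(-1)^a\nu_{p,q}(a,b)\Big)z_az_b.\tag{12}$$

*The higher functions are $\Omega_P=\partial_{p_n}\cdots\partial_{p_3}\Omega_{p_1,p_2}$. All numerical coefficients in (10)–(12) are non-negative. So these formulas, with (2), (6) and (7), express every $\Omega_P$ without subtraction.*

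**Proof.** We first bring the known two-point formula [6, 7] into a suitable form. We include the derivation to fix the normalizations. A prime denotes $\partial$.

*Step 1: generating series.* Put

$$\mathcal G=2\sum_{k\ge0}G_k\lambda^{-k},\qquad \mathcal E=\sum_{i\ge1}W_{2i}\lambda^{-i},\qquad\mathcal O=\sum_{i\ge1}W_{2i+1}\lambda^{-i}.$$

By (5), $h:=1/\mathcal G=1-2\mathcal E$. The odd and even parts of (4) read

$$\mathcal O=\mathcal E'+2\mathcal E\mathcal O,\qquad\lambda\mathcal E=u+\mathcal O'+\lambda\mathcal E^2+\mathcal O^2.$$

Equivalently,

$$h'=-2\mathcal Oh,\qquad\mathcal O'=\tfrac\lambda4(1-h^2)-u-\mathcal O^2.\tag{13}$$

These imply the Gelfand–Dickey equations

$$2\mathcal G\mathcal G''-\mathcal G'^2+(4u-\lambda)\mathcal G^2=-\lambda,\qquad\mathcal G'''=(\lambda-4u)\mathcal G'-2u_1\mathcal G.\tag{14}$$

With subscripts indicating the argument, define the divided differences

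$$A=\frac{\mathcal E_\mu-\mathcal E_\lambda}{\lambda-\mu},\qquad B=\frac{\mu\mathcal E_\mu-\lambda\mathcal E_\lambda}{\lambda-\mu},\qquad C=\frac{\mathcal O_\mu-\mathcal O_\lambda}{\lambda-\mu}.$$

Their coefficients at $\lambda^{-p}\mu^{-q}$, for $p,q\ge1$, are $W_{2k}$, $W_{2k+2}$ and $W_{2k+1}$ respectively. Moreover,

$$\Gamma:=\mathcal G_\lambda\mathcal G_\mu A=\frac{\mathcal G_\mu-\mathcal G_\lambda}{2(\lambda-\mu)}=\sum_{p,q\ge1}G_{p+q-1}\lambda^{-p}\mu^{-q}.\tag{15}$$

*Step 2: the flows.* Write $f=\mathcal G_\lambda$ and $g=\mathcal G_\mu$. Apply $\sum_p\lambda^{-p}\partial_p$ to the first equation (14) for $g$. Then $X=\sum_p\lambda^{-p}\partial_pg$ satisfies

$$Xg''+gX''-g'X'+(4u-\mu)gX=-f'g^2,$$

which determines $X$ recursively in powers of $\mu^{-1}$. For $y=fg'-f'g$, the second equation (14) gives

$$y''=f'g''-f''g'+(\mu-4u)y-(\lambda-\mu)f'g .$$

Substitution shows that $X=y/(\lambda-\mu)$. Since $\mathcal G'=2\mathcal O\mathcal G$, we obtain

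$$\sum_{p,q\ge1}\partial_pG_q\,\lambda^{-p}\mu^{-q}=\mathcal G_\lambda\mathcal G_\mu C=:Y.\tag{16}$$

The symmetry of $Y$ shows that the flows commute.

*Step 3: integration.* Let $Q=A+2AB-2C^2$, and put $r=h_\lambda/h_\mu$ and $e=\mathcal O_\mu-\mathcal O_\lambda$. Then

$$(\lambda-\mu)^2\,\mathcal G_\lambda\mathcal G_\mu Q=\frac12\Big(\lambda r+\frac\mu r-\lambda-\mu\Big)-\frac{2e^2}{h_\lambda h_\mu}.\tag{17}$$

By (13), $r'=2er$ and

$$4e'=\mu-\lambda+\lambda h_\lambda^2-\mu h_\mu^2-4e(\mathcal O_\lambda+\mathcal O_\mu).$$

So the $x$-derivative of (17) is $(\lambda-\mu)e/(h_\lambda h_\mu)=(\lambda-\mu)^2Y$. Comparing with (16), we find

$$\sum_{p,q\ge1}\Omega_{p,q}\lambda^{-p}\mu^{-q}=\mathcal G_\lambda\mathcal G_\mu Q=\Gamma+2B\Gamma-2CY.\tag{18}$$

This proves (11), with $Q_{p,q}$ the coefficient of $\lambda^{-p}\mu^{-q}$ in $Q$. The formula for $n\ge3$ follows from (3).

*Step 4: the coefficients of $Q$.* Put $t=\min(p,q)-1$. The pair $(p,q)$ can be written as a sum of two pairs of levels $i$ and $j=k-1-i$ in exactly $\min(i,j,t)$ ways. Hence

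$$Q_{p,q}=W_{2k}+2\sum_{i+j=k-1}\min(i,j,t)\big(W_{2i}W_{2j+2}-W_{2i+1}W_{2j+1}\big).$$

For odd $a=2i+1$ and $b=2j+1$ we have $2\min(i,j,t)=\nu_{p,q}(a,b)$. For even $a,b$, symmetrization gives the weight

$$\min(\tfrac a2,\tfrac b2-1,t)+\min(\tfrac a2-1,\tfrac b2,t)=\nu_{p,q}(a,b).$$

In the case $a=b$ this uses $2t\le a-2$, which holds because $2t\le k-1$ and $k=a$ is even. Therefore

$$Q_{p,q}=W_{2k}+\sum_{a+b=2k}(-1)^a\nu_{p,q}(a,b)W_aW_b.\tag{19}$$

Now set $u_0=0$ and write $z_{2k}=\frac35z_{2k}+\frac25(R_{2k}+S_{2k})$. This gives (12). Its coefficients are non-negative because $\nu_{p,q}\le\min(a,b)-1$.

*Step 5: the dependence on $u_0$.* By (5), $[D,\partial_p]=2(2p-1)\partial_{p-1}$, where $\partial_0=0$. Apply $D$ to (3). If $P$ has level at least $2$, then $D\Omega_P$ has no constant term, and we get the *Galilean identity*

$$D\Omega_P=\sum_{l:\ p_l\ge2}2(2p_l-1)\,\Omega_{P-e_l}.\tag{20}$$

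Here $P-e_l$ is $P$ with $p_l$ lowered by one. Iterating (20) gives the coefficients of $u^0,\dots,u^{k-1}$ in (10). The coefficient of $u^k$ follows from $\partial\Omega_{p,q}=\partial_pG_q$ and $G_q[u^q]=\frac12\binom{2q}q$. ∎

For example,

$$\begin{aligned}\Omega_{2,2}&=u_4+12uu_2+3u_1^2+12u^3,\\ \Omega_{2,3}&=u_6+16uu_4+24u_1u_3+23u_2^2+90u^2u_2+60uu_1^2+45u^4.\end{aligned}$$

## 4. On the structure of the two-point functions

The expression of Theorem 1 still contains the recursions (6) and (7). We now compare it with the closed expression (2).

Call a monomial *admissible* for $P$ if it has weight $2N+n-2$ and degree at most $N$. The derivation $\partial_p$ raises the weight by $2p-1$ and the degree by at most $p-1$. Hence only admissible monomials occur in $\Omega_P$. All of them occur in $\partial^{n-2}G_N$, because $G_N$ contains every monomial of weight $2N$. For admissible $M$ we may therefore define

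$$\rho_P(M)=\frac{\Omega_P[M]}{(\partial^{n-2}G_N)[M]}.$$

The denominator is given explicitly by (2) and the Leibniz rule. We put

$$\theta_k=\max\Big(\frac35,\ 1-\frac{288}k\Big).$$

**Theorem 2.** *Let $k=p+q-1$. Let $M$ be a monomial of weight $2k$ and of degree $j$ in $u_0$, and put $m=\max(1,k-j)$. Then*

$$\theta_k\le\rho_{p,q}(M)\le\Big(1+\min\Big(\frac25,\frac{96}m\Big)\Big)\sqrt{\frac km}.\tag{21}$$

*In particular $\Omega_{p,q}\succeq\frac35G_{p+q-1}$, and the constant $\frac35$ cannot be increased.*

**Proof.** We first treat $j=0$ and show that

$$|\rho_{p,q}(M)-1|\le\min\Big(\frac25,\frac{96}k\Big).\tag{22}$$

Set $u_0=0$ in (19). The terms of the sum with even indices add up to at most $\frac25S_{2k}\preceq\frac25z_{2k}$, and so do those with odd indices in absolute value. Hence $\frac35\tilde A\preceq\tilde Q\preceq\frac75\tilde A$. Multiplying by $\tilde{\mathcal G}_\lambda\tilde{\mathcal G}_\mu$ and using (15) and (18), we obtain the bound $\frac25$.

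For the other bound we need estimates of $\tilde\Gamma$ and $\tilde Y$. From (5) and (8), induction gives $\tilde G_i\preceq\frac53z_{2i}$ for $i\ge1$. So $\tilde\Gamma\preceq2\tilde A$. The coefficient of $\lambda^{-i}$ in $\tilde{\mathcal G}^2$ is then at most $(\frac{20}3+\frac{20}9)z_{2i}\preceq9z_{2i}$, and

$$\tilde Y_{p,q}\preceq z_{2k+1}+9\sum_iz_{2i}z_{2k+1-2i}=z_{2k+1}+\tfrac92\pi_{2k+1}\preceq2z_{2k+1}.$$

So $\tilde Y\preceq2\tilde C$.

By Step 4 of the preceding proof, the $(p,q)$-coefficients of $2\tilde B\tilde\Gamma$ and of $2\tilde C\tilde Y$ both lie between $0$ and

$$2\sum_{a+b=2k}\nu_{p,q}(a,b)z_az_b\preceq\frac2kU_{2k}\preceq\frac{96}kz_{2k}\preceq\frac{96}k\tilde G_k.$$

Here we used $\min(a,b)\le ab/k$ and Lemma 2. Now (18) completes the proof of (22).

Next let $j\ge1$. If $p=1$ or $q=1$, then $\rho_{p,q}=1$. Otherwise (20) and (5) give

$$\rho_{p,q}(M)=\frac{(2p-1)\rho_{p-1,q}(M/u)+(2q-1)\rho_{p,q-1}(M/u)}{2k-1}.$$

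The two weights add up to $c_k=2k/(2k-1)$.

For $m\le i\le k$, let $\rho_i^-$ and $\rho_i^+$ be the minimum and maximum of $\rho_{p',q'}(M/u^{k-i})$ over the pairs $(p',q')$ of level $i$. Then $\rho_i^-\le1\le\rho_i^+$, and

$$\rho_i^+\le c_i\rho_{i-1}^+,\qquad\rho_i^-\ge\min(1,c_i\rho_{i-1}^-).$$

At $i=m$ the monomial is either free of $u_0$ or equal to $u$, so $\rho_m^\pm$ obey (22) with $m$ in place of $k$. Since $\frac{2i+1}{2i-1}\le c_i^2\le\frac i{i-1}$, the product $\Pi=c_{m+1}\cdots c_k$ satisfies

$$\sqrt{\frac{2k+1}{2m+1}}\le\Pi\le\sqrt{\frac km}.$$

This gives the upper bound in (21).

For the lower bound, note that $\rho_k^-\ge\min(1,\Pi\rho_m^-)$. If $k\ge3m+1$, then $\Pi\ge\sqrt3>\frac53$, so $\rho_k^-=1$. If $k\le3m$, then $\rho_k^-\ge\rho_m^-\ge\theta_k$.

Finally, $\rho_{2,2}(u_1^2)=\frac35$. ∎

We record a consequence for later use. If $j\le k/2$, then $m\ge k/2$ and $(1-j/k)^{-1/2}\le e^{j/k}$. Hence

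$$\rho_{p,q}(M)\le\exp\frac{192+j}{k}\qquad(j\le k/2).\tag{23}$$

## 5. Correlation functions of higher order

**Theorem 3.** *Let $P=(p_1,\dots,p_n)$ have level $N$. A monomial occurs in $\Omega_P$ if and only if it is admissible. For every admissible $M$,*

$$\rho_P(M)\ge\max\Big\{\Big(\frac35\Big)^{n-1},\ \exp\Big(-\frac{400\,n\log n}N\Big)\Big\}.\tag{24}$$

*If $M$ has degree $j$ in $u_0$ and $n(n+j)\le N$, then also*

$$\rho_P(M)\le\exp\frac{150\,n(n+j)}N.\tag{25}$$

**Proof.** Order the indices so that $p_1\ge\dots\ge p_n$, and let $N_i$ be the level of $(p_1,\dots,p_i)$. Then $N_i\ge iN/n$. We shall use the identity

$$\partial_r\,\partial^{i-2}G_K=\partial^{i-1}\Omega_{K,r}.\tag{26}$$

*The lower bound.* Suppose that $\Omega_{p_1,\dots,p_i}\succeq\kappa\,\partial^{i-2}G_{N_i}$. Applying $\partial_{p_{i+1}}$ and using (26) and Theorem 2, we get

$$\Omega_{p_1,\dots,p_{i+1}}\succeq\kappa\,\theta_{N_{i+1}}\partial^{i-1}G_{N_{i+1}}.$$

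Hence $\rho_P\ge\prod_{i=2}^n\theta_{N_i}$. (A reduction to two-point bounds was used for intersection numbers in [10], by means of the Virasoro constraints.) Now $\theta_k\ge e^{-400/k}$ and $\sum_{i=2}^n1/N_i\le(n\log n)/N$. This proves (24), and with it the first assertion.

*The upper bound.* For $2\le i\le n$, let $\mathcal P_i$ consist of the tuples of positive integers obtained by lowering the entries of $(p_1,\dots,p_i)$ by a total of at most $n-i+j$. Since $n+j\le N/n$, these tuples have level at least

$$L_i:=\frac{iN}{2n}\ge\frac{in}2\ge i.$$

Let $\kappa_i$ be the least number $\ge1$ such that $\rho_{P'}\le\kappa_i$ on all admissible monomials free of $u_0$, for all $P'\in\mathcal P_i$. By (22), $\kappa_2\le1+96n/N$.

Let $(P',r)\in\mathcal P_{i+1}$. Let $K$ be the level of $P'$, and put $X=\partial^{i-2}G_K$. Both $P'$ and the tuples $P'-e_l$ in (20) lie in $\mathcal P_i$. The coefficients in (20) add up to at most $2(2K-2+i)$, whereas $DX=2(2K-1)\partial^{i-2}G_{K-1}$. Hence

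$$\tilde\Omega_{P'}\preceq\kappa_i\tilde X,\qquad (D\Omega_{P'})^{\sim}\preceq\kappa_i\Big(1+\frac{i-1}{2K-1}\Big)(DX)^{\sim}.\tag{27}$$

The factor in parentheses is at most $1+i/L_i=1+2n/N$.

For any $F$, the polynomial $(\partial_rF)^\sim$ depends linearly on $\tilde F$ and $(DF)^\sim$, with non-negative coefficients. So (26) and (27) give

$$\tilde\Omega_{P',r}\preceq\kappa_i\,e^{2n/N}\big(\partial^{i-1}\Omega_{K,r}\big)^{\sim}.$$

Only monomials of $\Omega_{K,r}$ of degree at most $i-1$ in $u_0$ contribute on the right. The level of $(K,r)$ is at least $L_{i+1}\ge(i+1)^2/2\ge2(i-1)$. Therefore (23) applies, and

$$\log\kappa_{i+1}\le\log\kappa_i+\frac{2n}N+\frac{191+i}{L_{i+1}}=\log\kappa_i+\frac{4n}N+\frac{380\,n}{(i+1)N}.$$

Summing over $i$, we find

$$\log\kappa_n\le\frac{4n^2+380\,n\log n}N\le\frac{144\,n^2}N .$$

It remains to remove the factor $u_0^j$ from $M$. We apply (20) $j$ times, which leads from $P$ to tuples in $\mathcal P_n$. As in (27), a step at level $K>N-j\ge N/2$ costs at most a factor $1+\frac{n-1}{2K-1}\le1+\frac nN$. Thus $\rho_P(M)\le\kappa_ne^{nj/N}$, which implies (25). ∎

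We have not tried to optimize the constants $288$, $400$ and $150$. Since the estimates hold for each coefficient, they pass to solutions.

**Corollary 1.** *Let $u$ be any solution of the hierarchy with $u_m\ge0$ for all $m$ at some point. At that point, $\Omega_P$ is at least $\partial^{n-2}G_N$ times the right-hand side of (24). If moreover $u_0=0$ there and $n^2\le N$, then*

$$e^{-400\,n\log n/N}\,\partial^{n-2}G_N\ \le\ \Omega_P\ \le\ e^{150\,n^2/N}\,\partial^{n-2}G_N .$$

As an application, let $F$ be the generating series of the intersection numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ on the moduli spaces of stable curves. The Witten–Kontsevich theorem [15, 16] says that $e^F$ is a KdV tau-function. In our normalization (cf. [7]),

$$\Omega_{d_1+1,\dots,d_n+1}=2\prod_{i=1}^n4^{d_i}(2d_i+1)!!\;\frac{\partial^nF}{\partial t_{d_1}\cdots\partial t_{d_n}},$$

where $t_0,t_1,\dots$ are Witten's times. At $t=0$ we have $u_1=2$, and all other $u_m$ vanish. Using $\langle\tau_0^{n-1}\tau_{3g-3+n}\rangle_g=1/(24^gg!)$, we obtain

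$$\rho_{d_1+1,\dots,d_n+1}\big(u_1^{2g-2+n}\big)=\frac{24^gg!\prod_i(2d_i+1)!!}{(6g-5+2n)!!}\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g,\qquad N=3g-2+n.\tag{28}$$

For the powers of $u_1$, Theorem 3 therefore says that (28) tends to $1$ uniformly for $n=o(\sqrt g)$. This is Aggarwal's theorem [11], with an explicit error term.

The same monomials show that our orders of magnitude are correct. For $\mathbf d=(3g-2,1,\dots,1)$, the dilaton equation evaluates (28) as

$$\prod_{i=0}^{n-2}\frac{6g-3+3i}{6g-1+2i}.$$

For $n=2$ this is $1-2/(2k-1)$ with $k=3g$, so the order $1/k$ in (21) cannot be improved. For $n$ of order $\sqrt g$ it is asymptotic to $\exp(n^2/12g)$, as noted in [9, 11]. So the range $n=o(\sqrt N)$ cannot be enlarged.

Finally, on the Witten–Kontsevich solution every $u_m$ is a power series in the times with non-negative coefficients. Substituting these series in $\Omega_{p,q}\succeq\theta_kG_k$ gives an inequality which does not depend on the genus or on the other insertions.

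**Corollary 2.** *For all $g$, $a$, $b$, $s$ and $d_1,\dots,d_s\ge0$,*

$$\langle\tau_a\tau_b\tau_{d_1}\cdots\tau_{d_s}\rangle_g\ \ge\ \theta_{a+b+1}\,\frac{(2a+2b+1)!!}{(2a+1)!!\,(2b+1)!!}\,\langle\tau_0\tau_{a+b}\tau_{d_1}\cdots\tau_{d_s}\rangle_g .$$

*Equality holds for $g=a=b=1$ and $s=0$.*

## References

[1] I. G. Avramidi and R. Schimming, *A new explicit expression for the Korteweg–de Vries hierarchy*, arXiv:solv-int/9710009.

[2] I. G. Avramidi and R. Schimming, *Heat kernel coefficients for the matrix Schrödinger operator*, J. Math. Phys. 36 (1995).

[3] I. M. Gelfand and L. A. Dickey, *Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations*, Russian Math. Surveys 30 (1975).

[4] I. Polterovich, *From Agmon–Kannai expansion to Korteweg–de Vries hierarchy*, arXiv:solv-int/9905001; *Heat kernel asymptotics for Laplace type operators and matrix KdV hierarchy*, arXiv:math/0010057.

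[5] P. Iliev, *On the heat kernel and the Korteweg–de Vries hierarchy*, arXiv:math-ph/0504045.

[6] B. Dubrovin and Y. Zhang, *Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov–Witten invariants*, arXiv:math/0108160.

[7] M. Bertola, B. Dubrovin and D. Yang, *Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$*, arXiv:1504.06452.

[8] B. Dubrovin, D. Yang and D. Zagier, *On tau-functions for the KdV hierarchy*, arXiv:1812.08488.

[9] V. Delecroix, É. Goujard, P. Zograf and A. Zorich, *Masur–Veech volumes, frequencies of simple closed geodesics, and intersection numbers of moduli spaces of curves*, Duke Math. J. 170 (2021).

[10] V. Delecroix, É. Goujard, P. Zograf and A. Zorich, *Uniform lower bound for intersection numbers of $\psi$-classes*, arXiv:2004.02749.

[11] A. Aggarwal, *Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials*, arXiv:2004.05042.

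[12] J. Guo and D. Yang, *On the large genus asymptotics of psi-class intersection numbers*, Math. Ann. 388 (2024).

[13] J. Guo, P. Norbury, D. Yang and D. Zagier, *Combinatorics and large genus asymptotics of the Brézin–Gross–Witten numbers*, arXiv:2412.20388.

[14] J. Guo, D. Yang and D. Zagier, *On uniform large genus asymptotics of Witten's intersection numbers*, arXiv:2603.15233.

[15] E. Witten, *Two-dimensional gravity and intersection theory on moduli space*, Surveys in Differential Geometry 1 (1991).

[16] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Commun. Math. Phys. 147 (1992).
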